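\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\Sp{\mathbb{S}^{d-1}}
\def\al{\alpha}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\tph{\tilde\varphi}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\Law{\mathrm{Law}}
\def\Lip{\mathrm{Lip}_1}
\def\TV{\mathrm{TV}}
\def\tr{\operatorname{tr}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Sharp multivariate stable approximation for arbitrary spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

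\begin{abstract}
We prove a quantitative stable central limit theorem in Wasserstein(-type) distance for every $\al\in(0,2)$, every spectral measure and arbitrary independent summands, which strengthens the bounds of Chen, Nourdin, Xu and Yang. For i.i.d.\ summands we also prove a converse: in Wasserstein(-type) and total variation distance, the rate of convergence is that of a quantity involving a single summand. For Pareto's distribution we compute the limit of the normalized error, which proves the conjecture of Davydov and Nagaev for all spectral measures. When $\al\in(1,2)$, we show that the largest Wasserstein error for Pareto sums in $\RR^d$ has order $n^{1-2/\al}\min(d,n)^{1/\al-1/2}$. This rests on an inequality for the Fisher information of stable laws, which also yields explicit regularity estimates for Stein's equation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the speed at which a sum of independent random vectors approaches a multivariate stable law. Let $\al\in(0,2)$ and let $\nu$ be a probability measure on $\Sp$, the \emph{spectral measure}. Put
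\[
\mu(A)=\int_{\Sp}\nu(d\theta)\int_0^\infty \mathbf 1_A(r\theta)\frac{\al\,dr}{r^{1+\al}},\qquad
b=\int\theta\,\nu(d\theta),\qquad M=\int\theta\theta^T\nu(d\theta).
\]
When $\al=1$ we assume $b=0$, which is the condition for strict stability. Let $\pi$ be the law with characteristic function $\widehat\pi=e^{-\psi}$, where
\[
\psi(\lam)=-\int\big(e^{i\la\lam,y\ra}-1-i\la\lam,y\ra k_\al(|y|)\big)\mu(dy),\qquad
k_\al(r)=\mathbf 1_{\al=1,\,r\le1}+\mathbf 1_{\al>1}.
\]
Up to a dilation, and a translation when $\al=1$, these are all the nontrivial strictly $\al$-stable laws \cite[\S14]{S}.

The spectral measure can be atomic, fractal or concentrated in a half space, and the pointwise behaviour of the density of $\pi$ depends on it in a delicate way. Approximation results that use heat kernel estimates inherit restrictions on $\nu$. We shall assume only that $M$ is invertible, that is, that $\pi$ is not carried by a proper subspace.

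In dimension one, rates in Kolmogorov distance are classical; see Hall \cite{H} for two-sided bounds and the monograph \cite{CW}. Stein's method for stable laws was developed in \cite{Xu,CNX,CNXYZ}, and an approach on Poisson space is given in \cite{ACDH}. In higher dimensions, Stein's equation was solved in \cite{AH}. Chen, Nourdin, Xu and Yang \cite{CNXY} estimated its solution for Lipschitz(-type) test functions and deduced Wasserstein bounds. They assume that $\nu$ is symmetric and $\mu$ is a $\gamma$-measure with $\gamma>d-\al$, or that $\nu$ has a density bounded above and below. Their summands have laws of the form $q(r)dr\,\nu(d\theta)$, with $q$ monotone if $\al\le1$. Logarithms are lost at $\al=1$, and for $\al\le1/2$ the class of test functions has to be reduced.

Two later works are closest to ours. Arras \cite{Ar} reached all nondegenerate symmetric $\nu$ for $\al\in(1,2)$, and obtained the rate $n^{1-2/\al}$ for certain self-decomposable summands. Li, Xu and Yang \cite{LXY} proved total variation bounds for all $\al$, without the logarithms for Pareto's distribution. They keep the assumptions of \cite{CNXY} on $\nu$, and require the law of the summands to dominate a multiple of Lebesgue measure locally and to have tails of a prescribed form. Their lower bound is for the rotationally invariant Pareto law.

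The contributions of this paper are as follows.
\begin{itemize}
\item We prove one Wasserstein bound for all $\al$, all $\nu$ and arbitrary independent summands (Theorem \ref{t:bound}). It contains the four bounds of \cite[Theorem 5]{CNXY}.
\item For every i.i.d.\ sequence whose normalized sums converge to $\pi$, we give a necessary and sufficient condition for a prescribed rate, and identify the leading term of the error (Theorem \ref{t:two}).
\item We prove the conjecture of Davydov and Nagaev \cite{DN} for every $\nu$, with the exact constant (Theorem \ref{t:pareto}).
\item We estimate the solution to Stein's equation with explicit constants (Theorem \ref{t:reg}). For Pareto sums with $\al>1$ we find the optimal joint dependence on $n$ and $d$ (Theorem \ref{t:dim}). We do not determine the optimal dependence on $d$ when $\al\le1$.
\end{itemize}

There are two tools. The first is a matrix inequality for the Fisher information of $\pi$, derived from Stam's inequality \cite{St} and self-similarity. It takes the place of heat kernel estimates in Stein's method. The second is Lindeberg's replacement, carried out on one dyadic frequency band at a time. The idea of measuring one summand in a smoothed metric goes back to the theory of ideal metrics, see Rachev and Yukich \cite{RY}. Our converse is modelled on the inverse theorems of approximation theory.

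Section \ref{s:pre} contains the preliminaries and the general statements. The regularity estimates are proved in Section \ref{s:reg}, and the approximation theorems in Section \ref{s:bound}. Pareto's distribution is treated in Section \ref{s:ex}.

\section{Preliminaries and statement of the main results}\label{s:pre}

\subsection{Stein's equation}
Let $(Z_t)_{t\ge0}$ be the L\'evy process with $Z_1\sim\pi$. Write $\pi_t=\Law(Z_t)$ and $P_tg(x)=\EE g(x+Z_t)$, and recall that $Z_t\overset d=t^{1/\al}Z_1$. Set $\bar b=\al b/(\al-1)$ if $\al\ne1$, and $\bar b=0$ if $\al=1$. For every $R>0$, the generator of $Z$ can be written as
\begin{equation}\label{e:L}
\cL g(x)=\int\big(g(x+y)-g(x)-\la y,\nabla g(x)\ra\mathbf 1_{|y|\le R}\big)\mu(dy)-R^{1-\al}\partial_{\bar b}\,g(x),
\end{equation}
where $\partial_v=\la v,\nabla\ra$. It satisfies $\cL[g(s\,\cdot)]=s^\al(\cL g)(s\,\cdot)$ for $s>0$. Stein's equation is
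\begin{equation}\label{e:stein}
\mathcal Af(x):=\cL f(x)-\tfrac1\al\la x,\nabla f(x)\ra=h(x)-\pi(h).
\end{equation}
As in \cite{AH,CNXY}, we use the Ornstein--Uhlenbeck semigroup $Q_th(x)=(P_{1-e^{-t}}h)(e^{-t/\al}x)$ and put
\begin{equation}\label{e:f}
f=-\int_0^\infty\big(Q_th-\pi(h)\big)dt=-\int_0^\infty\big(P_uh^u-\pi(h)\big)\frac{du}{1+u},\qquad h^u(x)=h\big((1+u)^{-1/\al}x\big).
\end{equation}
The second expression comes from the substitution $u=e^t-1$.

\subsection{Probability metrics}
Throughout, $0<\beta\le1$ and $\beta<\al$. Let $\cH_\beta$ be the class of functions with $|h(x)-h(y)|\le|x-y|\wedge|x-y|^\beta$, so that $\cH_1=\Lip$. Let $\cH_\TV$ be the class of Borel functions with $|h|\le1$. For either class $\cH$ and a finite signed measure $\sigma$, put
\[
\|\sigma\|_\cH=\sup\{|\sigma(h)|:h\in\cH\text{ bounded}\},\qquad \|\sigma\|=\|\sigma\|_{\cH_\TV}.
\]
We identify integrable functions with measures, and write $d_\cH(S,\pi)=\|\Law(S)-\pi\|_\cH$. By truncation of $h$, this is the Wasserstein distance $d_W$ for $\cH_1$ and the distance $d_{W_\beta}$ of \cite{CNXY} for $\cH_\beta$. For $\cH_\TV$ it is twice the total variation distance.

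For an integer $m\ge2$, let $\cG_m$ consist of the bounded $g\in\cH\cap C^m$ with $\|\nabla^kg\|_\infty\le1$ for $1\le k\le m$, derivatives being measured in operator norm. Put $\|\sigma\|_{\cH,m}=\sup_{g\in\cG_m}|\sigma(g)|$.

For a function $w$ write $w_r=r^{-d}w(\cdot/r)$. If $\sigma(\RR^d)=0$, if $\sigma'$ is a finite signed measure, and if $w$ and all its derivatives are integrable, then
\begin{equation}\label{e:conv}
\|\sigma*\sigma'\|_\cH\le\|\sigma\|_\cH\|\sigma'\|,\qquad
\|\sigma*w_r\|_\cH+\|\sigma*w_r\|\le C_w\,r^{-m}\|\sigma\|_{\cH,m}\quad(0<r\le1).
\end{equation}
The first inequality holds because $\cH$ is convex, symmetric and translation invariant. For the second, the convolution of a bounded element of $\cH$ or of $\cH_\TV$ with $w_r(-\,\cdot)$ belongs to $C_wr^{-m}\cG_m$.

\subsection{Spectral measures}
Let $\Theta=\lam_{\min}(M)^{-1/\al}$. Since $\tr M=1$, we have $\Theta\ge1$. For a positive definite matrix $B$ write $|v|_B=(v^TBv)^{1/2}$. The next lemma contains all that we need about the density of $\pi$.

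\begin{lemma}\label{l:fisher}
There are a constant $K$ depending only on $\al$, a positive definite matrix $J$, and a random vector $W$ with $\EE WW^T\preceq J$, such that $\EE\nabla g(Z_1)=\EE[g(Z_1)W]$ for $g\in C_b^1$ and
\begin{equation}\label{e:fisher}
\int\theta\theta^T|\theta|_J^{\al-2}\,\nu(d\theta)\preceq KJ^{-1}.
\end{equation}
Consequently $\|J\|_{\rm op}\le K^{2/\al}\Theta^2$ and, for bounded Borel $w:\Sp\to\RR$,
\begin{equation}\label{e:F}
\int|\theta|_J^\al\,\nu(d\theta)\le Kd,\qquad
\Big|\int w(\theta)\theta\,\nu(d\theta)\Big|_J^2\le K\int w(\theta)^2|\theta|_J^{2-\al}\,\nu(d\theta).
\end{equation}
Moreover, $\pi$ has a smooth density $p$ whose derivatives are all integrable, and for bounded Borel $F$ with values in a Euclidean space,
\begin{equation}\label{e:grad}
\|\partial_vP_uF\|_\infty\le u^{-1/\al}|v|_J\|F\|_\infty .
\end{equation}
\end{lemma}

\begin{remark}
Gradient estimates for nondegenerate stable laws are known with unspecified constants, see \cite{SSW}. The point of the lemma is that $K$ depends neither on $\nu$ nor on $d$. Inequality \eqref{e:fisher} is a one-sided version of the equation defining Lewis's position of a subspace of $L^\al$ \cite{Le}. For Fisher information in the one-dimensional stable limit theorem, see \cite{BCG}.
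\end{remark}

\subsection{Main results}

\begin{theorem}[Regularity estimates for the solution]\label{t:reg}
Let $h\in\cH_\beta$. The function $f$ in \eqref{e:f} solves \eqref{e:stein}, and $\|\nabla f\|_\infty\le\al$. There is $C$ depending only on $\al$ and $\beta$ such that the following hold for $x\ne y$.
\begin{itemize}
\item[i)] With $z=\Theta|x-y|$,
\[
|\nabla f(x)-\nabla f(y)|\le C\begin{cases}z,&\al\in(1,2),\\ z\log(e+1/z),&\al=1,\\ z^\al,&\al\in(0,1).\end{cases}
\]
\item[ii)] For all $\al\in(0,2)$, we have $\|\cL f\|_\infty\le C\Theta^{\al/2}$ and
\[
|\cL f(x)-\cL f(y)|\le C\Theta^\al|x-y|\log(e+1/|x-y|).
\]
\item[iii)] If $\al\in(1,2)$, then $\int\|\nabla\partial_\theta f\|_\infty^\al\,\nu(d\theta)\le Cd$.
\end{itemize}
\end{theorem}

In \cite[Theorem 3]{CNXY}, $\cL f$ is shown to be H\"older of order $2-\al$ when $\al>1$, and of any order below one when $\al<1$. Item ii) improves both statements.

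We turn to limit theorems. Let $\zeta_1,\dots,\zeta_n$ be independent random vectors with arbitrary laws $L_1,\dots,L_n$. Set $\bar\al=\min(2,1+\al)$ and
\[
a_i=\int_{|y|\le1}y\,L_i(dy)+\frac{\bar b}n,\qquad
\cE_i=\int\big(|y|^{\bar\al}\wedge|y|^\beta\big)\Big|L_i-\frac\mu n\Big|(dy),\qquad \cE=\sum_{i=1}^n\cE_i .
\]

\begin{theorem}[Wasserstein bounds]\label{t:bound}
For every $\al\in(0,2)$ there is $C$ depending only on $\al,\beta,\nu$ such that
\[
d_{W_\beta}\Big(\sum_{i=1}^n(\zeta_i-a_i),\pi\Big)\le C\Big(\cE+\frac1n\Big).
\]
\end{theorem}

\begin{remark}
Up to the dilation that accounts for our normalization of $\mu$, this contains \cite[Theorem 5]{CNXY}. For the summands considered there, the part of $\cE$ coming from $|y|\le1$ is at most the corresponding term of that theorem. So is the part coming from $|y|>1$; when $\al\le1$ this uses $\int_1^\infty r^{\beta-1}|u(r)|dr\le\beta^{-1}\int_1^\infty r^\beta|du(r)|$ for $u(\infty)=0$. The term $1/n$ and the difference between the centerings are also dominated by the terms there.
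\end{remark}

The third result decides which rates occur for a given law. Let $X,X_1,X_2,\dots$ be i.i.d.\ with $\Law(X)\neq\pi$, and put $S_n=n^{-1/\al}(X_1+\dots+X_n)$. We call $X$ \emph{nonsingular} if the law of some $S_k$ has a nonzero absolutely continuous part. Fix $m\ge2$. Let $\cH$ be $\cH_\beta$ or, if $X$ is nonsingular, either $\cH_\beta$ or $\cH_\TV$. Define
\[
\Delta_n=\Law(n^{-1/\al}X)-\pi_{1/n},\qquad
d_n=d_\cH(S_n,\pi),\qquad \ell_n=n\|\Delta_n*\pi\|_\cH,\qquad \kappa_n=n\|\Delta_n\|_{\cH,m}.
\]
Both $\ell_n$ and $\kappa_n$ involve one copy of $X$ only. Put $\cR_n=0$ if $X$ is nonsingular, and $\cR_n=n^{-1/\al}$ otherwise.

\begin{theorem}[Two-sided bounds]\label{t:two}
Suppose that $S_n$ converges in law to $\pi$. The following hold with constants independent of $n$.
\begin{itemize}
\item[(1)] We have $\ell_n=O(\kappa_n)$ and $d_n=\ell_n+o(\kappa_n)+O(\cR_n)$.
\item[(2)] Let $0<A<m/\al-1$, with $A<1/\al$ unless $X$ is nonsingular. Then
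\[
\max_{k\le n}(k/n)^Ad_k\asymp\max_{k\le n}(k/n)^A\kappa_k .
\]
For every positive sequence $\omega_n$ such that $n^A\omega_n$ is nondecreasing,
\[
d_n=O(\omega_n)\iff\kappa_n=O(\omega_n),\qquad d_n\asymp\omega_n\iff\kappa_n\asymp\omega_n .
\]
\item[(3)] If $d_n=o(1/\log n)$, then $d_n=(1+o(1))\ell_n+O(n^{-B}+\cR_n)$ for every $B>0$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $m$ is arbitrary, (2) covers every power rate for nonsingular $X$. The two restrictions are natural. If $X$ is not nonsingular, the total variation distance equals one for all $n$. If $X$ takes values in $\mathbb Z^d$, the test function $1\wedge\operatorname{dist}(\cdot,n^{-1/\al}\mathbb Z^d)$ shows that $d_n\ge cn^{-1/\al}$.
\end{remark}

\section{Proof of Lemma \ref{l:fisher} and Theorem \ref{t:reg}}\label{s:reg}

\subsection{Proof of Lemma \ref{l:fisher}}
Let $Y$ be a random vector with an independent nondegenerate Gaussian component, and let $q$ be its density. Put $W_Y=-\nabla\log q(Y)$ and $J(Y)=\EE W_YW_Y^T$. This matrix is finite and positive definite, and $v^TJ(Y)v$ is the least constant $C$ such that $(\EE\partial_vg(Y))^2\le C\,\EE g(Y)^2$ for all $g\in C_b^1$. Hence $J(sY)=s^{-2}J(Y)$, the matrix $J(Y)$ is a convex function of the law of $Y$, and it does not increase when an independent vector is added to $Y$.

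Fix $\epsilon>0$ and a standard Gaussian vector $G$ independent of $Z$. Let $Y=Z_1+\epsilon G$ and $J=J(Y)$.

\emph{Step 1: Stam's inequality for one jump.} Let $U$ be independent of $Y$, with density $u^2e^{-u}/2$ on $(0,\infty)$. Its score $1-2/U$ has mean zero and variance one. For $y,v\in\RR^d$ and $s\in\RR$, integration by parts gives
\[
\EE\partial_vg(Y+Uy)=\EE\big[g(Y+Uy)\big(\la v-sy,W_Y\ra+s(1-2/U)\big)\big].
\]
So $v^TJ(Y+Uy)v\le|v-sy|_J^2+s^2$. Minimizing in $s$, we get
\[
J(Y+Uy)\preceq J-\frac{Jyy^TJ}{1+|y|_J^2}.
\]

\emph{Step 2: self-similarity.} Put $\mu'=\mu/\EE U^\al$. By homogeneity, $\mu$ is the image of $\mu'\otimes\Law(U)$ under $(y,u)\mapsto uy$. Fix $\delta>0$ and let $\Lambda=\mu'(|y|>\delta)$. The increment $Z_{1+t}-Z_1$ is the sum of a compound Poisson vector and an independent remainder. The former has a Poisson$(\Lambda t)$ number of jumps $Uy$, with $y$ drawn from $\Lambda^{-1}\mu'|_{\{|y|>\delta\}}$. We discard everything except the first of these jumps, if there is one. By convexity and Step 1,
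\[
J(Z_{1+t}+\epsilon G)\preceq J-\frac{1-e^{-\Lambda t}}{\Lambda}\int_{|y|>\delta}\frac{Jyy^TJ}{1+|y|_J^2}\,\mu'(dy).
\]
On the other hand,
\[
J(Z_{1+t}+\epsilon G)=(1+t)^{-2/\al}J\big(Z_1+(1+t)^{-1/\al}\epsilon G\big)\succeq(1+t)^{-2/\al}J .
\]
Compare the two bounds, divide by $t$, and let $t\downarrow0$ and then $\delta\downarrow0$. This gives
\[
\int\frac{yy^T}{1+|y|_J^2}\,\mu'(dy)\preceq\frac2\al J^{-1}.
\]
Since $\int_0^\infty r^{1-\al}(1+r^2s^2)^{-1}dr=c_\al s^{\al-2}$, this is \eqref{e:fisher}.

\emph{Step 3: consequences.} Let $\lam=\|J\|_{\rm op}$. Evaluate \eqref{e:fisher} on a unit eigenvector for $\lam$ and use $|\theta|_J^2\le\lam$. We find $\lam^{\al/2-1}\lam_{\min}(M)\le K/\lam$, that is, $\lam\le K^{2/\al}\Theta^2$. Thus, as $\epsilon\downarrow0$, the matrices $J$ increase to a finite limit, again denoted by $J$, which satisfies the same bounds. We have $(\EE\partial_vg(Z_1))^2\le|v|_J^2\,\EE g(Z_1)^2$, and the Riesz representation theorem provides $W$.

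The first bound in \eqref{e:F} follows by multiplying \eqref{e:fisher} by $J$ and taking the trace. For the second, recall that $|z|_J=\sup\{\la z,v\ra:v^TJ^{-1}v\le1\}$. For such $v$, the Cauchy--Schwarz inequality gives
\[
\Big(\int w\,\la\theta,v\ra\,d\nu\Big)^2\le\int w^2|\theta|_J^{2-\al}d\nu\int\la\theta,v\ra^2|\theta|_J^{\al-2}d\nu\le K\int w^2|\theta|_J^{2-\al}d\nu .
\]
Finally, $\partial_v\pi$ is a signed measure of norm at most $|v|_J$, and scaling gives \eqref{e:grad}. As $\pi=\pi_{1/k}^{*k}$, all derivatives of $\pi$ are finite measures. Hence $p$ is smooth and its derivatives are integrable. \qed

\subsection{Proof of Theorem \ref{t:reg}}
The integral \eqref{e:f} converges, because $|Q_th(x)-\pi(h)|$ is at most $\EE|e^{-t/\al}x+((1-e^{-t})^{1/\al}-1)Z_1|^\beta$, which decays exponentially. Note that $h^u$ belongs to $(1+u)^{-1/\al}\Lip$ and to $(1+u)^{-\beta/\al}\cH_\beta$. The first inclusion gives $\|\nabla f\|_\infty\le\al$.

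By \eqref{e:grad}, $\|\nabla^2P_uh\|_\infty\le C\Theta u^{-1/\al}$ for $h\in\Lip$. Therefore
\[
|\nabla f(x)-\nabla f(y)|\le C\int_0^\infty\big(1\wedge zu^{-1/\al}\big)(1+u)^{-1-1/\al}du,
\]
and splitting at $u=z^\al$ proves i). In the same way $\|\nabla\partial_\theta f\|_\infty\le C|\theta|_J$ when $\al>1$, so iii) follows from \eqref{e:F}.

If $|F|\le1$, then $\|\nabla^kP_uF\|_\infty\le C(\Theta u^{-1/\al})^k$ for $k=1,2$. Taking $R=u^{1/\al}/\Theta$ in \eqref{e:L} gives $\|\cL P_uF\|_\infty\le C\Theta^\al/u$. Applied to $F=\partial_vh$, this shows that $\cL P_uh$ is Lipschitz with constant $C\Theta^\al/u$. For $h\in\cH_\beta$, the choice $R=1\wedge(u^{1/\al}/\Theta)$ gives
\[
\|\cL P_uh\|_\infty\le CR^{1-\al}+\int_{|y|>R}\big(|y|\wedge|y|^\beta\big)\mu(dy)\le CR^{-\al/2}\le C\big(1+\Theta^{\al/2}u^{-1/2}\big).
\]
This estimate also bounds the absolute value of the integrand in \eqref{e:L}, integrated against $\mu$. So $\cL$ can be applied under the integral in \eqref{e:f}, and $\|\cL f\|_\infty\le C\Theta^{\al/2}$. Using the supremum bound for $u\le1\wedge|x-y|^2$ and the Lipschitz bound for larger $u$, we obtain ii).

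Lastly, $\partial_uP_uh=\cL P_uh$ and the homogeneity of $\cL$ give $\partial_tQ_th=\mathcal AQ_th$ for $t>0$. Hence $\mathcal Af=-\int_0^\infty\partial_tQ_th\,dt=h-\pi(h)$. \qed

\section{Proof of Theorems \ref{t:bound} and \ref{t:two}}\label{s:bound}

In this section constants may depend on $\al,\beta,\nu,m$. In Section \ref{ss:two} they may also depend on $A$ and on the law of $X$.

\subsection{Smoothing on a frequency band}
Fix a real even Schwartz function $\chi$ such that $0\le\widehat\chi\le1$, $\widehat\chi=1$ on $\{|\lam|\le1\}$ and $\widehat\chi=0$ on $\{|\lam|\ge2\}$. Let $\ph=\chi-\chi_2$ and $\tph=\chi_{1/2}-\chi_4$. Then $\ph=\ph*\tph$, and all moments of $\tph$ vanish. Put $\ph^0=\chi$ and $\ph^j=\ph_{2^{-j}}$ for $j\ge1$, so that $\sum_{j\le j_0}\ph^j=\chi_{2^{-j_0}}$. From \eqref{e:conv}, and from $\ph=\ph*\tph$ and $\chi=\chi*\chi_{1/2}$, we get
\begin{equation}\label{e:band}
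\|\ph^j*\sigma*\sigma'\|_\cH\le C2^{jm}\|\sigma\|_{\cH,m}\|\ph^j*\sigma'\|\qquad\text{if }\sigma(\RR^d)=0 .
\end{equation}
Since $|h-h*\chi_r|\le Cr$ for $h\in\Lip$, we also have
\begin{equation}\label{e:high}
\|\sigma-\sigma*\chi_r\|_{\cH_\beta}\le Cr\|\sigma\| .
\end{equation}

Let $\xi_1,\dots,\xi_n$ be independent. Put $D_i=\Law(\xi_i)-\pi_{1/n}$ and $H_{n,i}=\Law(\xi_1+\dots+\xi_{i-1})*\pi_{(n-i)/n}$. Lindeberg's identity reads
\begin{equation}\label{e:lind}
\Law(\xi_1+\dots+\xi_n)-\pi=\sum_{i=1}^nD_i*H_{n,i}.
\end{equation}
The next lemma shows that every $H_{n,i}$ smooths as well as $\pi$ does, even if it has no stable factor.

\begin{lemma}\label{l:damp}
There are $\eta,c,C>0$ with the following property. If $n^{-1/\al}\le r\le1$ and
\begin{equation}\label{e:hyp}
\sum_{k=1}^n\|\tph_r*D_k\|\le\eta r^{-\al},
\end{equation}
then $\|\ph_r*H_{n,i}\|\le Ce^{-cr^{-\al}}$ for all $i$. In particular, $\|\ph_r*\pi\|\le Ce^{-cr^{-\al}}$ for all $r\le1$.
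\end{lemma}

\begin{proof}
Since $\int\tph=0$ and $\nabla p$ is integrable, $\|\tph*\pi_T\|\le CT^{-1/\al}$. Fix $T\ge1$ such that $\|\tph*\pi_T\|\le1/4$, and let $\eta=1/(16T)$.

The measure $H_{n,i}$ is a convolution of $n-1$ factors indexed by $k\ne i$, each equal to $\Law(\xi_k)$ or to $\pi_{1/n}$. Form as many disjoint blocks as possible of $N=\lceil Tnr^\al\rceil\le2Tnr^\al$ indices. There are at least $r^{-\al}/(2T)-2$ blocks. Let $H_I$ be the convolution of the factors in a block $I$. By telescoping and scaling,
\[
\|\tph_r*H_I\|\le\|\tph_r*\pi_{N/n}\|+\sum_{k\in I}\|\tph_r*D_k\|\le\frac14+\sum_{k\in I}\|\tph_r*D_k\| .
\]
By \eqref{e:hyp}, the last sum exceeds $1/4$ for at most $r^{-\al}/(4T)$ blocks. So at least $r^{-\al}/(4T)-2$ blocks satisfy $\|\tph_r*H_I\|\le1/2$. As $\ph_r=\ph_r*\tph_r$, we may attach one factor $\tph_r$ to each of them, and
\[
\|\ph_r*H_{n,i}\|\le4\|\ph\|\,2^{-r^{-\al}/(4T)} .
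\]
For the last assertion take $\xi_k\sim\pi_{1/n}$ with $n$ large.
\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}
We may assume $\cE<\infty$. Take $\xi_i=\zeta_i-a_i$, $\cH=\cH_\beta$ and $m=4$.

\emph{Step 1: the centering.} Let $r_0=(2n)^{-1/\al}$. The measure $\mu/n$ gives mass $2$ to $\{|y|>r_0\}$, while $L_i$ gives it mass at most $1$. Hence $\cE_i\ge r_0^{\bar\al}$, and $\cE\ge cn^{-1/\al}$ because $\bar\al\le1+\al$. For $0<r\le1$,
\[
a_i=\int_{|y|\le r}y\,L_i(dy)+\int_{r<|y|\le1}y\,\big(L_i-\tfrac\mu n\big)(dy)+\frac{r^{1-\al}}n\,\bar b .
\]
The choice $r=1\wedge\cE_i^{1/\bar\al}\ge r_0$ gives $|a_i|^{\bar\al}\le C(1\wedge\cE_i)$.

\emph{Step 2: one summand.} All our classes of test functions are translation invariant. So we may replace $D_i$ by its translate $L_i-\pi_{1/n}*\delta_{a_i}$. Let $\cB_i=n^{-1}\cL+\partial_{a_i}$ and $g\in C_b^4$. By \eqref{e:L} with $R=1$,
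\[
L_i(g)-g(0)-\cB_ig(0)=\int\big(g(y)-g(0)-\la y,\nabla g(0)\ra\mathbf 1_{|y|\le1}\big)\big(L_i-\tfrac\mu n\big)(dy).
\]
Taylor's formula for $t\mapsto\EE g(Z_{t/n}+ta_i)$ gives
\[
\big|(\pi_{1/n}*\delta_{a_i})(g)-g(0)-\cB_ig(0)\big|\le\tfrac12\|\cB_i^2g\|_\infty .
\]
For $g\in\cG_4$ these two quantities are at most $C\cE_i$ and $C(n^{-1}+|a_i|)^2$. By Step 1,
\begin{equation}\label{e:one}
\|D_i\|_{\cH,4}\le C(\cE_i+n^{-2}).
\end{equation}

Now let $r\le1$ and $g=F*\tph_r$ with $|F|\le1$, so that $\|\nabla^kg\|_\infty\le Cr^{-k}$ for $0\le k\le4$. The first quantity is at most $Cr^{-\bar\al}\cE_i$. By homogeneity of $\cL$, the second is at most $C(r^{-\al}/n+|a_i|/r)^2$. If $|a_i|\le r$, then $(|a_i|/r)^2\le Cr^{-\bar\al}\cE_i$. If $|a_i|>r$, then $\|\tph_r*D_i\|\le C\le Cr^{-\bar\al}\cE_i$ directly. In both cases $\|\tph_r*D_i\|\le C(r^{-\bar\al}\cE_i+r^{-2\al}n^{-2})$. As $\bar\al-\al\le1$, we obtain
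\[
r^\al\sum_{i=1}^n\|\tph_r*D_i\|\le C\Big(\frac{\cE}r+\frac1{nr^\al}\Big).
\]

\emph{Step 3: summation.} Let $\epsilon=1\wedge C'\cE$ with $C'$ large. Since $\cE\ge cn^{-1/\al}$, we have $\epsilon\ge n^{-1/\al}$, and \eqref{e:hyp} holds for $\epsilon\le r<1$. Let $j_0$ be the largest integer with $2^{-j_0}\ge\epsilon$. By \eqref{e:band}--\eqref{e:lind} and Lemma \ref{l:damp},
\[
d_{W_\beta}\Big(\sum_i\xi_i,\pi\Big)\le C\sum_{j=0}^{j_0}2^{4j}e^{-c2^{j\al}}\sum_{i=1}^n\|D_i\|_{\cH,4}+C2^{-j_0}.
\]
By \eqref{e:one} and $2^{-j_0}<2\epsilon$, this is at most $C(\cE+n^{-1})$. \qed

\subsection{Proof of Theorem \ref{t:two}}\label{ss:two}
Take $\xi_i=n^{-1/\al}X_i$. Let $\sigma_n=\Law(S_n)-\pi$ and $H_n=n^{-1}\sum_iH_{n,i}$, so that $\sigma_n=n\Delta_n*H_n$. We begin with three observations.

First, $\EE|X|^\beta<\infty$, because each coordinate of $X$ is attracted to an $\al$-stable law \cite[\S2.6]{IL}. Hence $\|\Delta_n\|_\cH$, $d_n$, $\ell_n$ and $\kappa_n$ are finite.

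Second, $\kappa_1>0$ and $d_n>0$. Indeed, $\sigma_n=0$ would force $\EE e^{i\la\lam,X\ra}=e^{-\psi(\lam)}$ by continuity. Also $\kappa_n\ge\kappa_1n^{1-m/\al}$, since $n^{-m/\al}g(n^{1/\al}\cdot)\in\cG_m$ whenever $g\in\cG_m$.

Third, if $i_n/n\to t$, then $\xi_1+\dots+\xi_{i_n-1}$ converges in law to $\pi_t$. Therefore $H_n$ converges weakly to $\pi$. By Scheff\'e's lemma and the density of $C_c$ in $L^1$,
\begin{equation}\label{e:sch}
\|w*(H_n-\pi)\|\to0,\qquad\|w*\sigma_n\|\to0\qquad\text{for every }w\in L^1 .
\end{equation}

\emph{Step 1: inversion at low frequencies.} The function $v(x)=-(\cL\chi_{1/2})(-x)$ is integrable by \eqref{e:L}, and $\widehat v=\psi\,\widehat{\chi_{1/2}}$. Let $E_{r,t}$ be the convolution exponential of $tr^{-\al}v_r$. Then
\begin{equation}\label{e:E}
\widehat{E_{r,t}}=e^{t\psi}\ \text{ on }\operatorname{supp}\widehat{\chi_r},\qquad\|E_{r,t}-\delta_0\|\le e^{Ctr^{-\al}}-1 .
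\end{equation}
Fix $r\le1$ and put $w=\chi_{r/2}*E_{r,1}\in L^1$. Since $\chi_r*w*\pi=\chi_r$,
\[
n\Delta_n*\chi_r=\chi_r*w*\sigma_n-n\Delta_n*\chi_r*w*(H_n-\pi).
\]
For large $n$, we have $\|w*(H_n-\pi)\|\le1/2$ by \eqref{e:sch}, and the last term can be absorbed on the left. Doing this in the norms $\|\cdot\|_\cH$ and $\|\cdot\|$, we get, for each fixed $r$,
\begin{equation}\label{e:inv}
n\|\Delta_n*\chi_r\|_\cH\le C_r\,d_n,\qquad n\|\Delta_n*\chi_r\|\to0 .
\end{equation}
As $d_n>0$, the first bound holds for all $n$ after enlarging $C_r$.

\emph{Step 2: change of scale.} Let $r_1=2^{-2-1/\al}$ and $e_k=k\|\Delta_k*\chi_{r_1}\|$. Then $e_k\to0$ by \eqref{e:inv}, and $e_k\le C\kappa_k$ by \eqref{e:conv}. Let $n^{-1/\al}\le r\le1$ and $k=\lceil nr^\al\rceil$. The dilation by $(n/k)^{1/\al}$ maps $\Delta_n$ to $\Delta_k$ and $w_r$ to $w_{r'}$, where $2^{-1/\al}\le r'\le1$. For $w\in\{\ph,\tph,\chi_{1/2}\}$ we have $w_{r'}=w_{r'}*\chi_{r_1}$. Hence
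\begin{equation}\label{e:scale}
n\|\Delta_n*w_r\|\le Cr^{-\al}e_k,\qquad k=\lceil nr^\al\rceil .
\end{equation}
In particular, there is $R\ge1$ such that \eqref{e:hyp} holds whenever $Rn^{-1/\al}\le r\le1$. For large $n$, let $j_n$ be the largest integer with $r_n:=2^{-j_n}\ge Rn^{-1/\al}$.

\emph{Step 3: high frequencies.} We claim that
\begin{equation}\label{e:tail}
\|\sigma_n-\sigma_n*\chi_{r_n}\|_\cH=O(\cR_n+e^{-cn}).
\end{equation}
If $X$ is not nonsingular, this follows from \eqref{e:high}. Otherwise let $L=\Law(X)$ and $V=L*(\delta_0-\chi_{8R})$. We show that the spectral radius of $V$ in the Banach algebra of complex measures is less than one, by a classical argument (see \cite{Ru} for the Gelfand theory used).

Choose $k$ such that the singular part of $L^{*k}$ has mass $\vartheta<1$. A character of the algebra either vanishes on the ideal $L^1$ or is the evaluation of the Fourier transform at a point. In the first case its value at $V$ has modulus at most $\vartheta^{1/k}$. In the second case the modulus is at most $\sup_{|\lam|\ge1/(8R)}|\widehat L(\lam)|$. This supremum is less than one, since $|\widehat L|<1$ away from the origin and $\limsup_{|\lam|\to\infty}|\widehat L(\lam)|^k\le\vartheta$. Thus $\|V^{*n}\|\le Ce^{-cn}$.

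For $t\le4R$ we have $L^{*n}*(\delta_0-\chi_t)=V^{*n}*(\delta_0-\chi_t)$. The same argument applies with $\pi$ in place of $L$. Taking $t=2r_nn^{1/\al}$ and rescaling gives $\|\sigma_n*(\delta_0-\chi_{2r_n})\|\le Ce^{-cn}$. Finally,
\[
\delta_0-\chi_{r_n}=(\delta_0-\chi_{2r_n})*(\delta_0-\chi_{r_n}),
\]
so \eqref{e:tail} follows, using \eqref{e:high} when $\cH=\cH_\beta$.

\emph{Step 4: proof of (1).} The bound $\ell_n\le C\kappa_n$ is \eqref{e:conv} with $w=p$. We decompose
\begin{equation}\label{e:dec}
\sigma_n-n\Delta_n*\pi=\sum_{j\le j_n}\ph^j*n\Delta_n*(H_n-\pi)-\sum_{j>j_n}\ph^j*n\Delta_n*\pi+(\sigma_n-\sigma_n*\chi_{r_n}).
\end{equation}
By \eqref{e:band}, Step 2 and Lemma \ref{l:damp}, the term with index $j$ has norm at most $C\kappa_n2^{jm}e^{-c2^{j\al}}$. For each fixed $j$ it is $o(\kappa_n)$, by \eqref{e:band} and \eqref{e:sch}. By dominated convergence the two sums are $o(\kappa_n)$. Since $e^{-cn}=o(\kappa_n)$, (1) follows from \eqref{e:tail}.

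\emph{Step 5: proof of (2).} Write $x_n^*=\max_{k\le n}(k/n)^Ax_k$, and note that $(x^*)^*=x^*$. Let $g\in\cG_m$ and $r\le1$. As the moments of $\tph$ vanish, Taylor's formula gives $\|g*\tph_r\|_\infty\le Cr^m$. Therefore
\[
n|\Delta_n(g*\ph_r)|\le Cr^m\,n\|\Delta_n*\ph_r\|\le Cr^{m-\al(1+A)}\kappa_n^* .
\]
When $nr^\al\ge1$, the last inequality follows from \eqref{e:scale} and $e_k\le C\kappa_k\le Cr^{-\al A}\kappa_n^*$. When $nr^\al<1$, it follows from $\|\Delta_n*\ph_r\|\le C$ and $\kappa_n^*\ge\kappa_1n^{-A}$.

Now $g=g*\chi_{2^{-j_0}}+\sum_{j>j_0}g*\ph^j$ with uniform convergence, and $m>\al(1+A)$. Take $j_0$ large and apply \eqref{e:inv} to the first term. We find that for every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{e:conv2}
\kappa_n\le C_\epsilon d_n+\epsilon\kappa_n^*\qquad(n\ge1).
\end{equation}
With $\epsilon=1/2$ this yields $\kappa_n^*\le Cd_n^*$. Conversely, (1) gives $d_n\le C(\kappa_n+\cR_n)$, and $\cR_n^*\le n^{-A}\le\kappa_n^*/\kappa_1$. Hence $d_n^*\asymp\kappa_n^*$.

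Since $\omega^*=\omega$, the first equivalence follows. If $\kappa_n\asymp\omega_n$, then \eqref{e:conv2} with small $\epsilon$ gives $d_n\ge c\omega_n$. If $d_n\asymp\omega_n$, then (1) and $\cR_n=o(\omega_n)$ give $\kappa_n\ge c\omega_n$.

\emph{Step 6: proof of (3).} By (2) with a small $A$, we have $\kappa_n=o(1/\log n)$. Let $j_0$ be the least integer with $2^{j_0\al}\ge B'\log n$, and put $r=2^{-j_0}$. If $B'$ is large, the terms of \eqref{e:dec} with $j>j_0$, together with the last term, have total norm $O(n^{-B}+\cR_n)$. The remaining terms add up to $\chi_r*n\Delta_n*(H_n-\pi)$.

Put $E=E_{r,1/n}$ and $V_n=\Delta_n*\chi_{r/2}*E$. By \eqref{e:E}, $\|E-\delta_0\|\to0$. By \eqref{e:scale}, $n\|V_n\|\le C\kappa_{\lceil nr^\al\rceil}\log n\to0$. On the support of $\widehat{\chi_r}$, the characteristic function of $\xi_1$ equals $e^{-\psi/n}(1+\widehat{V_n})$. Consequently
\[
\chi_r*H_n=\chi_r*\pi*E*\frac1n\sum_{k=0}^{n-1}(\delta_0+V_n)^{*k}.
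\]
The product of the last two factors tends to $\delta_0$ in the norm $\|\cdot\|$. By \eqref{e:conv}, it follows that $\|\chi_r*n\Delta_n*(H_n-\pi)\|_\cH=o(\ell_n)$, which proves (3). \qed

\section{Example: $\nu$-Paretian distribution}\label{s:ex}

A random vector $\tau$ is $\nu$-Paretian if its law is the restriction of $\mu$ to $\{|y|\ge1\}$. Let $\tau_1,\tau_2,\dots$ be independent copies of $\tau$, and set
\[
\eps=n^{-1/\al},\qquad S_n=\eps\sum_{i=1}^n(\tau_i-\bar b),\qquad\rho=\min\Big(1,\frac{2-\al}\al\Big).
\]
We have $\bar b=\EE\tau$ if $\al>1$, and $\bar b=0$ if $\nu$ is symmetric. The law of $\eps\tau$ is the restriction of $\mu/n$ to $\{|y|\ge\eps\}$.

For symmetric nondegenerate $\nu$, Davydov and Nagaev \cite{DN} obtained the total variation rate $n^{-\min(\al,2-\al)/(d+\al)}$. They conjectured that the rate $n^{-\rho}$ holds; see also \cite[\S5]{CNXY}.

\subsection{The exact constant}
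Define
\[
\cQ g=\begin{cases}\tr\big[\big(\frac\al{2-\al}M+\bar b\bar b^T\big)\nabla^2g\big],&\al\in(1,2),\\[2pt]
\tr[M\nabla^2g]+\cL^2g,&\al=1,\\[2pt]
\cL^2g,&\al\in(0,1),\end{cases}
\]
and let $\cQ^*$ be its formal adjoint.

\begin{theorem}\label{t:pareto}
For every $\al\in(0,2)$, every nondegenerate $\nu$ and $\cH\in\{\cH_\beta,\cH_\TV\}$,
\[
\lim_{n\to\infty}n^\rho\,d_\cH(S_n,\pi)=\tfrac12\|\cQ^*p\|_\cH\in(0,\infty).
\]
In particular, $n^\rho\sup_A|\mathbb P(S_n\in A)-\pi(A)|\to\frac14\int|\cQ^*p|$, the supremum being over Borel sets.
\end{theorem}

\begin{proof}
We apply Theorem \ref{t:two} to $X=\tau-\bar b$ with $m=6$. With positive probability the directions of $\tau_1,\dots,\tau_d$ are linearly independent. Given such directions, the sum has a density. So $X$ is nonsingular.

Let $\cB=n^{-1}\cL+\eps\partial_{\bar b}$. The following expansions are uniform in $g\in\cG_6$. By \eqref{e:L} with $R=\eps$, and by Taylor's formula,
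\begin{align*}
n\big[\EE g(\eps\tau)-g(0)-\cB g(0)\big]&=-\int_{|y|<\eps}\big(g(y)-g(0)-\la y,\nabla g(0)\ra\big)\mu(dy)\\
&=-\frac{\al\,\eps^{2-\al}}{2(2-\al)}\tr[M\nabla^2g(0)]+O(\eps^{3-\al}),\\
n\big[\EE g(Z_{1/n}+\eps\bar b)-g(0)-\cB g(0)\big]&=\frac1{2n}\cL^2g(0)+\frac{\eps^{2-\al}}2\partial_{\bar b}^2g(0)+\eps\,\partial_{\bar b}\cL g(0)+O\big(n(n^{-1}+\eps)^3\big).
\end{align*}
The term $\eps\,\partial_{\bar b}\cL g(0)$ vanishes if $\al=1$, and is $o(n^{-\rho})$ otherwise. Subtract the two expansions and apply the result to $g(\cdot-\eps\bar b)$. Since $\nabla\cQ g$ is bounded, we obtain
\[
n^{1+\rho}\Delta_n(g)\to-\tfrac12\cQ g(0)\qquad\text{uniformly in }g\in\cG_6 .
\]
Thus $\kappa_n=O(n^{-\rho})$, and \eqref{e:lind} shows that $S_n$ converges in law to $\pi$. For bounded $h\in\cH$ we have $P_1h\in C\cG_6$ and $\cQ P_1h(0)=\int h\,\cQ^*p$. Hence $n^\rho\ell_n\to\frac12\|\cQ^*p\|_\cH<\infty$, and Theorem \ref{t:two}(1) gives the limit.

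It remains to prove that $\cQ^*p\ne0$. As $\widehat\pi$ has no zeros, it suffices to show that the symbol of $\cQ$ does not vanish identically. This is clear for $\al\ne1$. For $\al=1$ the symbol is $\psi(\lam)^2-\lam^TM\lam$, and $\operatorname{Re}\psi(\lam)=\frac\pi2\int|\la\lam,\theta\ra|\nu(d\theta)$. For a standard Gaussian vector $G$,
\[
\EE|\psi(G)|\ge\sqrt{\pi/2}>1=(\tr M)^{1/2}\ge\EE(G^TMG)^{1/2}.
\]
So the symbol is not identically zero.
\end{proof}

\begin{remark}
For Pareto sums, the upper bound of \cite{LXY} requires $\nu$ to have an absolutely continuous part, in addition to the assumptions recalled in the introduction. Theorem \ref{t:pareto} also covers atomic, fractal and one-sided spectral measures, and shows that the exponent $\rho$ is exact for each of them.
\end{remark}

\subsection{The dependence on the dimension}
From now on $\al\in(1,2)$, and all constants depend only on $\al$.

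\begin{theorem}\label{t:dim}
For all $n,d\ge1$,
\[
c\,n^{1-\frac2\al}\min(d,n)^{\frac1\al-\frac12}\le\sup_\nu d_W(S_n,\pi)\le C\,n^{1-\frac2\al}\min(d,n)^{\frac1\al-\frac12},
\]
where the supremum is over all probability measures $\nu$ on $\Sp$, degenerate or not.
\end{theorem}

For the upper bound we may restrict to the span of the support of $\nu$, so that Lemma \ref{l:fisher} applies. Let $\Pi$ be the Poisson measure of the jumps of $Z$ up to time $u$. Mecke's formula \cite[Theorem 4.1]{LP} gives, for absolutely convergent integrals,
\[
\EE\int\Phi(y,Z_u)\,\Pi(dy)=u\int\EE\Phi(y,Z_u+y)\,\mu(dy).
\]
Let $F$ and $\Psi$ take values in the same Euclidean space, with $|F|\le1$ and $\Psi\in L^1(\mu)\cap L^2(\mu)$. Then
\begin{equation}\label{e:mecke}
\Big|\int\la\Psi(y),P_uF(x+y)-P_uF(x)\ra\mu(dy)\Big|
=\frac1u\Big|\EE\Big\la F(x+Z_u),\int\Psi\,d(\Pi-u\mu)\Big\ra\Big|\le\frac{\|\Psi\|_{L^2(\mu)}}{\sqrt u}.
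\end{equation}
By truncation, the resulting bound extends to $\Psi(y)=y\mathbf 1_{|y|<\eps}$. Define
\[
\cD_\eps g(x)=\int_{|y|<\eps}\la y,\nabla g(x+y)-\nabla g(x)\ra\mu(dy).
\]
A radial integration by parts shows that $\cD_\infty=\al\cL$.

\begin{lemma}\label{l:dim}
For $h\in\Lip$, $|F|\le1$ and all $u,\eps>0$,
\[
\|\cD_\eps P_uh\|_\infty\le C\min\big\{\eps^{2-\al}d^{\frac1\al-\frac12}u^{-\frac1\al},\ \eps^{1-\frac\al2}u^{-\frac12}\big\},\qquad
\|\cL P_uF\|_\infty\le\frac{C\sqrt d}u .
\]
\end{lemma}

\begin{proof}
The second entry of the minimum is \eqref{e:mecke} with $F=\nabla h$. By scaling, it suffices to prove the first entry for $u=2$ and all $\eps$, and the last bound for $u=3$. Since $2-\al\le\al$, Jensen's inequality and \eqref{e:F} give
\begin{equation}\label{e:jensen}
\int|\theta|_J^{2-\al}\nu(d\theta)\le Cd^{2/\al-1}.
\end{equation}

\emph{Small jumps.} Let $\Omega=\{r\theta:r<R(\theta)\}$, where $0<R(\theta)\le1/|\theta|_J$. For $w(t)=1$ or $w(t)=1-t$, put
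\[
Tg(x)=\int_\Omega\int_0^1w(t)\,\partial_y^2g(x+ty)\,dt\,\mu(dy)=\int k(z)\,\partial_z^2g(x+z)\,\mu(dz).
\]
Here we substituted $z=ty$, so that
\[
k(z)=\int_0^1w(t)t^{\al-2}\mathbf 1_\Omega(z/t)\,dt\le\frac{\mathbf 1_\Omega(z)}{\al-1}.
\]
Mecke's formula at time $1$ gives
\[
TP_1g(x)=\EE\tr\big[\Gamma\,\nabla^2g(x+Z_1)\big],\qquad\Gamma=\int k(z)zz^T\,\Pi(dz).
\]
Let $(Z_1',W')$ be an independent copy of $(Z_1,W)$. By Lemma \ref{l:fisher},
\[
\nabla^2P_1h(x)=\EE[\nabla h(x+Z_1)W^T],\qquad\nabla^2P_2F(x)=\EE[F(x+Z_1+Z_1')WW'^T].
\]
Taking $g=P_1h$ and $g=P_2F$, we deduce from the Cauchy--Schwarz inequality that
\[
\|TP_2h\|_\infty^2\le\EE\tr(\Gamma J\Gamma),\qquad\|TP_3F\|_\infty^2\le\EE\tr(\Gamma J\Gamma J).
\]

We have $\bar\Gamma:=\EE\Gamma=\int a(\theta)\theta\theta^T\nu(d\theta)$ with $0\le a\le CR^{2-\al}$. For positive definite $B$, the variance formula for Poisson integrals yields
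\begin{align}
\EE\tr(\Gamma J\Gamma B)&=\sum_{j=1}^d|\bar\Gamma B^{1/2}e_j|_J^2+\int k(z)^2|z|_J^2|z|_B^2\,\mu(dz)\notag\\
&\le C\int R(\theta)^{4-2\al}|\theta|_J^{2-\al}|\theta|_B^2\,\nu(d\theta),\label{e:Gamma}
\end{align}
where $(e_j)$ is the canonical basis. For the sum we used the second bound in \eqref{e:F}. For the integral we used $R^{4-\al}|\theta|_J^2\le R^{4-2\al}|\theta|_J^{2-\al}$.

\emph{The operator $\cD_\eps$.} Take $w=1$, $R=\eps\wedge|\theta|_J^{-1}$ and $B=I$. By \eqref{e:Gamma} and \eqref{e:jensen}, $\|TP_2h\|_\infty^2\le C\eps^{4-2\al}d^{2/\al-1}$. The difference $\cD_\eps-T$ is the integral over $\{|y|<\eps,\ |y|_J\ge1\}$. By \eqref{e:mecke}, the square of its contribution is at most
\[
\int_{|y|<\eps}|y|^2|y|_J^{2-\al}\,\mu(dy)\le C\eps^{4-2\al}d^{2/\al-1}.
\]

\emph{The operator $\cL$.} Take $w=1-t$, $R=|\theta|_J^{-1}$ and $B=J$. By \eqref{e:Gamma} and \eqref{e:F}, $\|TP_3F\|_\infty^2\le Cd$. Moreover,
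\[
(\cL-T)g(x)=\int_{\Omega^c}\big(g(x+y)-g(x)\big)\mu(dy)-\partial_vg(x),\qquad v=\frac\al{\al-1}\int|\theta|_J^{\al-1}\theta\,\nu(d\theta).
\]
By \eqref{e:F}, we have $\mu(\Omega^c)=\int|\theta|_J^\al\,d\nu\le Cd$ and $|v|_J^2\le Cd$. We conclude with \eqref{e:mecke} and \eqref{e:grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
\emph{Upper bound.} We use the leave-one-out method, as in \cite{CNXY}. Let $h\in\Lip$, let $f$ be given by \eqref{e:f}, and put
\[
Y=S_n-\eps\tau_n,\qquad\cT g(x)=\EE g(x+\eps\tau)-g(x).
\]
The vector $Y$ is independent of $\tau_n$, and $\EE\tau=\bar b$. By exchangeability,
\[
\EE\la S_n,\nabla f(S_n)\ra=n\eps\,\EE\la\tau_n-\bar b,\nabla f(Y+\eps\tau_n)\ra
=\EE\big[(\al\cL-\cD_\eps)f(Y)-n\eps\,\cT\partial_{\bar b}f(Y)\big].
\]
Stein's equation therefore gives
\[
\al\big(\EE h(S_n)-\pi(h)\big)=\EE\big[\cD_\eps f(Y)+n\eps\,\cT\partial_{\bar b}f(Y)+\al\,\cT\cL f(Y)\big].
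\]
By \eqref{e:f}, it follows that
\[
d_W(S_n,\pi)\le C\int_0^\infty\big(I_1(u)+I_2(u)\big)(1+u)^{-1-1/\al}du,
\]
where
\[
I_1(u)=\sup_{h\in\Lip}\big(\|\cD_\eps P_uh\|_\infty+n\eps\|\cT\partial_{\bar b}P_uh\|_\infty\big),\qquad
I_2(u)=\sup_{h\in\Lip}\|\cT\cL P_uh\|_\infty .
\]

We have two bounds for $\cT$. The first is $\|\cT g\|_\infty\le C\eps\|\nabla g\|_\infty$. The second is $\|\cT P_uF\|_\infty\le(nu)^{-1/2}\|F\|_\infty$, which follows from \eqref{e:mecke}. Also $|\bar b|\le C$, and $|\bar b|_J\le Cd^{1/\al-1/2}$ by \eqref{e:F} and \eqref{e:jensen}. Together with \eqref{e:grad} and Lemma \ref{l:dim}, these give
\[
I_1(u)\le C\min\big\{n^{1-\frac2\al}d^{\frac1\al-\frac12}u^{-\frac1\al},\ n^{\frac12-\frac1\al}u^{-\frac12}\big\}.
\]
So $I_1$ contributes at most the claimed amount.

By Lemma \ref{l:dim}, $\|\nabla\cL P_uh\|_\infty\le C\sqrt d/u$. Next, $\cL P_uh(x)=\frac d{du}\EE h(x+u^{1/\al}Z_1)$, and
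\[
\EE|Z_1|\le\Big(\int_{|y|\le1}|y|^2\mu(dy)\Big)^{1/2}+2\int_{|y|>1}|y|\,\mu(dy)=C .
\]
Hence $\|\cL P_uh\|_\infty\le Cu^{1/\al-1}$. Writing $\cL P_uh=P_{u/2}\cL P_{u/2}h$, we obtain
\[
I_2(u)\le C\min\big\{n^{-\frac1\al}\sqrt d\,u^{-1},\ n^{-\frac12}u^{\frac1\al-\frac32}\big\}.
\]
If $d\ge n$, the second entry contributes $Cn^{-1/2}\le Cn^{1/2-1/\al}$. If $d<n$, we use the second entry on $(0,d/n)$, where it contributes at most $Cn^{-1/\al}d^{1/\al-1/2}$. For $u\ge d/n$ we use the first entry and $u^{-1}\le(d/n)^{1/\al-1}u^{-1/\al}$, which contributes at most $Cn^{1-2/\al}d^{1/\al-1/2}$. Since $n^{-1/\al}\le n^{1-2/\al}$, the upper bound follows.

\emph{Lower bound.} Let $k=\min(d,n)$ and $\lam=k^{1/\al}$. Take
\[
\nu=\frac1{2k}\sum_{j=1}^k(\delta_{e_j}+\delta_{-e_j}),\qquad h(x)=\frac1{\lam\sqrt k}\sum_{j=1}^k\cos(\lam x_j)\in\Lip .
\]
Put $a=\int_0^\infty(1-\cos r)\al r^{-1-\al}dr$, and let $a'$ be the same integral over $(0,\lam\eps)$. Since $\lam\eps\le1$, we have $a'\ge c(k/n)^{2/\al-1}$. Computing the characteristic function of one coordinate gives
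\[
\EE h(S_n)-\pi(h)=k^{\frac12-\frac1\al}\Big[\Big(1-\frac{a-a'}n\Big)^n-e^{-a}\Big]\ge k^{\frac12-\frac1\al}e^{-a}\Big(a'-\frac{a^2}n\Big)
\]
for $n\ge2a$. As $2/\al-1<1$, the right side is at least $c\,k^{1/\al-1/2}n^{1-2/\al}$ for $n\ge n_0(\al)$. For $n<n_0(\al)$, take $\nu=\frac12(\delta_{e_1}+\delta_{-e_1})$. The distance is then positive, as noted in Section \ref{ss:two}, and does not depend on $d$.
\end{proof}

\end{document}
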